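\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}

\title[Sharp averaged decay over curves]
{A short proof of sharp averaged decay \\ for Fourier transforms of measures \\ over curves with nonvanishing torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi, Ham and Lee on averaged decay of
Fourier transforms of measures over nondegenerate curves. Van der Corput's lemma
and a generic projection replace the multilinear induction on scales. The
argument also gives the sharp exponent, up to the endpoint, for measures of
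every dimension.
\end{abstract}

\maketitle

\section{Introduction}

For $0<\alpha<d$, the energy of a compactly supported finite positive measure
$\mu$ on $\R^d$ can be computed on either side of the Fourier transform:
\begin{equation}\label{energy}
I_\alpha(\mu):=\iint|x-y|^{-\alpha}d\mu(x)d\mu(y)
=c_{\alpha,d}\int|\widehat\mu(\xi)|^2|\xi|^{\alpha-d}d\xi .
\end{equation}
(Both sides may be infinite. See \cite[Lemma 12.12]{Mab}.) So finite energy
forces $\widehat\mu$ to decay in the mean over large balls, and one may ask how
much of this decay survives on the dilates of a curved submanifold.

For spheres the question was raised by Mattila \cite{Ma} in connection with
distance sets, and was pursued by Sj\"olin \cite{Sj}. Wolff \cite{Wo} completed
the answer for the circle, where the best exponent is $\alpha/2$ if
$1\le\alpha<2$. Erdo\u{g}an \cite{Er} found a bilinear proof of Wolff's theorem
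and also treated the cone in $\R^3$. Other plane curves were considered in
\cite{ErOb}.

This paper deals with curves $\gamma\in C^{d+1}([0,1];\R^d)$, $d\ge2$, such that
\begin{equation}\label{torsion}
\det(\gamma'(t),\dots,\gamma^{(d)}(t))\ne0,\qquad 0\le t\le1,
\end{equation}
and with the inequality
\begin{equation}\label{decay}
\int_0^1|\widehat\mu(\lambda\gamma(t))|^2dt\le C\lambda^{-\delta}I_\alpha(\mu),
\qquad\lambda\ge1 .
\end{equation}
Let us write
\[
d-\alpha=m+\theta,\qquad m\in\mathbb Z,\quad 0\le\theta<1 .
\]
Choi, Ham and Lee \cite[Theorem 1.1]{CHL} obtained \eqref{decay} for
$\delta<\delta(\alpha)$, where $\delta(\alpha)=(\alpha-d+2)/2$ if
$\alpha\ge d-1$, and otherwise
\begin{equation}\label{old}
\delta(\alpha)=\max\Big(\frac{1-\theta}{m+1},\,
\frac{2-\theta}{(m+1)(2-\theta)+1}\Big).
\end{equation}
(See Remark \ref{small} for small $\alpha$.) They derived it from a family of
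$L^2\to L^q(d\mu)$ estimates, whose proof combines $k$-linear inequalities, the
induction on scales of \cite{BoGu,HaLe}, anisotropic rescaling of measures,
interpolation, and a separate bilinear argument. Their examples left a gap for
noninteger $\alpha\in(1,d-1)$, and we know of no later work that closes it.
We prove the following.

\begin{theorem}\label{main}
Let $0<\alpha<d$, let $\gamma\in C^{d+1}([0,1])$ satisfy \eqref{torsion}, and set
\[
\delta_*(\alpha)=\min\Big(\alpha,\ \frac1{m+1},\ \frac{2-\theta}{m+2}\Big).
\]
For each $\delta<\delta_*(\alpha)$ there is a constant
$C=C(\gamma,\alpha,\delta)$ such that \eqref{decay} holds for all positive Borel
measures $\mu$ supported in $B(0,1)$.
\end{theorem}

No exponent larger than $\delta_*(\alpha)$ is possible (Proposition
\ref{upper}). Theorem \ref{main} contains the theorem of \cite{CHL}. Indeed,
$\delta_*(\alpha)=\delta(\alpha)$ for $\alpha\ge d-1$. For $1\le\alpha<d-1$,
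each of the two numbers in \eqref{old} is at most $1/(m+1)$ and at most
$(2-\theta)/(m+2)$, with strict inequality when $\theta\neq0$. For instance, if
$d=3$ and $\alpha=3/2$, the exponent increases from $3/8$ to $1/2$.

\begin{rmk}\label{small}
For $\alpha\le1$ we have $\delta_*(\alpha)=\min(\alpha,1/d)$, because
$(2-\theta)/(m+2)=(1+\alpha)/(d+1)$ lies between $\alpha$ and $1/d$. This is
the value assigned to $\delta(\alpha)$ in the discussion after
\cite[Theorem 1.1]{CHL}. It is at least \eqref{old} unless
$d\alpha(1+\alpha)<1$. In that exceptional range \eqref{old} is larger than
$\alpha$, so it cannot be taken literally, as \cite[Proposition 4.1]{CHL}
already shows.
\end{rmk}

The idea is to reduce every case with $\alpha>1$ to the case $m=0$. Since $\mu$
is positive, we may expand the square in \eqref{decay} and estimate the
resulting kernel pointwise. Van der Corput's lemma bounds this kernel by a
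power of $\lambda$ times $\int|(x-y)\cdot\eta(t)|^{-\tau}dt$, where $\eta(t)$ is
any bounded vector in the span of $\gamma'(t),\dots,\gamma^{(m)}(t)$. We use
this freedom to put the curve $\eta$ in a generic affine subspace of dimension
$d-m$. Then only a projection of $\mu$ to $\R^{d-m}$ matters. That projection
still has finite $\alpha$-energy, and its codimension is $\theta<1$. The
$L^2\to L^q(d\mu)$ estimates of \cite[Theorem 1.2]{CHL} are not needed, and we
do not reprove them.

Several ingredients come from earlier work. The case $m=0$ is due to Wolff for
the circle and to \cite{CHL} in higher dimensions, and the proof we include is
a shortened form of the bilinear argument of \cite{Er,CHL}. Averaging energies
over projections is Kaufman's method \cite{Ka} (see also \cite{Mab}).
Harris \cite{Har} recently used it to deduce averaged decay over paraboloids
and cones from maximal inequalities. D.~Oberlin and R.~Oberlin \cite{ObOb} used
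averaged decay to control restricted families of projections, as we do in
\eqref{chain} below. Estimating an oscillatory integral at the point where the
derivatives of the phase are jointly smallest is an idea found in \cite{ACK}.
What appears to be new is Proposition \ref{kernel} and its combination with the
curves of Lemma \ref{aux}. Apart from basic facts of Fourier analysis, the only
results we quote without proof are \eqref{energy} and van der Corput's lemma.

Section \ref{sec:osc} states the two estimates on which the argument rests, and
Section \ref{sec:main} deduces Theorem \ref{main} from them. Sharpness is
checked in Section \ref{sec:upper}. The two estimates are proved in Sections
\ref{sec:kernel} and \ref{sec:base}.

We write $\widehat\mu(\xi)=\int e^{-ix\cdot\xi}d\mu(x)$. The notation
$X\lesssim Y$ means $X\le CY$ with $C$ independent of $\lambda$ and of the
measures and functions being estimated.

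\section{Oscillatory integral estimates}\label{sec:osc}

We use van der Corput's lemma in the following form \cite[Chapter VIII,
\S1.2]{St}. Let $\phi$ be real and of class $C^{k+1}$ on an interval $Q$, with
$|\phi^{(k)}|\ge L>0$. If $k\ge2$, or if $k=1$ and $\phi'$ is monotone, then
\begin{equation}\label{vdc}
\Big|\int_Qe^{i\phi(t)}dt\Big|\le C_kL^{-1/k}.
\end{equation}

Fix a closed interval $J\subset[0,1]$ of positive length and put
\[
K_J(z)=\int_Je^{iz\cdot\gamma(t)}dt .
\]
By \eqref{torsion}, $\max_{1\le k\le d}|z\cdot\gamma^{(k)}(t)|\gtrsim1$ for unit
vectors $z$. Hence there is a fixed finite partition of $J$ into closed
intervals $Q$ with the following property. For each unit vector $z$ and each
$Q$, the phase $\phi=z\cdot\gamma$ satisfies
\begin{equation}\label{type}
|\phi^{(k)}|\gtrsim1\ \text{ on }Q\quad\text{for some }k=k(z,Q)\in\{1,\dots,d\}.
\end{equation}
It follows that
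\begin{equation}\label{piece}
\Big|\int_Qe^{i\lambda\phi(t)}dt\Big|\lesssim\lambda^{-1/k},\qquad\lambda\ge1 .
\end{equation}
For $k\ge2$ this is \eqref{vdc}, and for $k=1$ one integrates by parts using
$|\phi''|\lesssim1$. Summing over $Q$ gives the familiar bound
\begin{equation}\label{worst}
|K_J(z)|\lesssim(1+|z|)^{-1/d},\qquad z\in\R^d .
\end{equation}

Our first estimate says that $K_J$ decays faster than this unless the first few
derivatives of the phase are small on a substantial set.

\begin{proposition}\label{kernel}
Let $1\le m\le d-2$, $\tau>0$, $M\ge1$, and
$\sigma=\min\big(\frac1{m+1},\frac{2\tau}{m+2}\big)$. Then, for $|z|\le M$ and
$\lambda>0$,
\[
|K_J(\lambda z)|\lesssim\lambda^{-\sigma}
\int_J\Big(\max_{1\le j\le m}|z\cdot\gamma^{(j)}(t)|\Big)^{-\tau}dt .
\]
\end{proposition}

The second estimate concerns measures of codimension less than one. It requires
only nonvanishing curvature.

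\begin{proposition}\label{base}
Let $n\ge2$, $0<\theta<1$, $\alpha=n-\theta$, $0<\beta<1-\theta/2$, and
$M\ge1$. Suppose that $\zeta:J\to\R^n$ satisfies $\|\zeta\|_{C^3}\le M$ and
$|\zeta'\wedge\zeta''|\ge1/M$. Then every complex measure $\omega$ supported in
$B(0,M)\subset\R^n$ satisfies
\[
\int_J|\widehat\omega(r\zeta(t))|^2dt\le C(1+|r|)^{-\beta}I_\alpha(|\omega|),
\qquad r\in\R,
\]
where $C$ depends only on $n,\theta,\beta,M$.
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We begin with the auxiliary curves. Let $1\le m\le d-2$ and $n=d-m$, and let
$p,q$ be the projections of $\R^d=\R^m\times\R^n$ onto its two factors. For an
$n\times m$ matrix $A$, with Hilbert--Schmidt norm $|A|$, define
\[
P_A:\R^d\to\R^n,\qquad P_Ax=qx+Apx .
\]

\begin{lemma}\label{aux}
Suppose that $\gamma^{(j)}(t_0)=e_j$ for $1\le j\le d$. There are
$c\in(0,\frac12]$ and a closed interval $J$, which is a neighborhood of $t_0$ in
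$[0,1]$, with the following property. For each $|A|\le c$ there are curves
$\eta_A:J\to\R^d$ and $\zeta_A:J\to\R^n$ such that, uniformly in $A$,
\begin{enumerate}
\item[(i)] $|z\cdot\eta_A(t)|\lesssim\max_{1\le j\le m}|z\cdot\gamma^{(j)}(t)|$
for all $z\in\R^d$;
\item[(ii)] $x\cdot\eta_A(t)=x_m+P_Ax\cdot\zeta_A(t)$ for all $x\in\R^d$;
\item[(iii)] $\|\zeta_A\|_{C^3}\lesssim1$ and
$|\zeta_A'\wedge\zeta_A''|\gtrsim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define
\[
\eta_A(t)=\sum_{j=1}^ma_j(A,t)\gamma^{(j)}(t),\qquad \zeta_A=q\eta_A,
\]
where the $a_j$ solve the $m\times m$ linear system $(p-A^Tq)\eta_A(t)=e_m$.
At $(A,t)=(0,t_0)$ the matrix of this system is the identity. So on a small
compact neighborhood $\{|A|\le c\}\times J$ the solution is unique and
$a_m\ge1/2$. It is of class $C^3$, since $m+3\le d+1$. This gives (i) and the
first bound in (iii). Part (ii) follows from the identity
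\[
x\cdot\xi=px\cdot(p-A^Tq)\xi+P_Ax\cdot q\xi .
\]

For $l=1,2$, the vector $\eta_A^{(l)}$ equals $a_m\gamma^{(m+l)}$ plus a
combination of $\gamma',\dots,\gamma^{(m+l-1)}$. Since $m+2\le d$,
\eqref{torsion} shows that $\eta_A'$ and $\eta_A''$ are linearly independent.
By (ii) we have $\eta_A^{(l)}=P_A^T\zeta_A^{(l)}$, so $\zeta_A'$ and $\zeta_A''$
are independent too. Compactness gives the second bound in (iii).
\end{proof}

We also need the inequality behind the projection theorem: for $0<\alpha<n$ and
$0<c\le1/2$,
\begin{equation}\label{proj}
\int_{|A|\le c}|P_Az|^{-\alpha}dA\lesssim|z|^{-\alpha}.
\end{equation}
To see it, let $|z|=1$. If $|pz|\le|qz|$, then $|P_Az|\ge|qz|/2\gtrsim1$.
Otherwise $|pz|\ge1/2$, and after a rotation of $\R^m$ we have
$P_Az=qz+|pz|A_1$, where $A_1\in\R^n$ is the first column of $A$. The integral
in $A_1$ is then bounded, because $\alpha<n$.

\begin{proof}[Proof of Theorem \ref{main}]
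Expanding the square, we have for any interval $J\subset[0,1]$
\begin{equation}\label{square}
\int_J|\widehat\mu(\lambda\gamma(t))|^2dt
\le\iint|K_J(\lambda(x-y))|\,d\mu(x)d\mu(y).
\end{equation}
If $\alpha\le1$, then \eqref{worst} gives
$|K_J(\lambda z)|\lesssim\lambda^{-\delta_*}|z|^{-\alpha}$ for $|z|\le2$, with
$\delta_*=\min(\alpha,1/d)$. This proves the theorem in that case.

Let $\alpha>1$. The function $\delta_*$ is continuous from the left, and
$I_{\alpha'}(\mu)\lesssim I_\alpha(\mu)$ for $\alpha'<\alpha$. So we may assume
that $\alpha$ is not an integer. Then $0<\theta<1$, $n=d-m\ge2$, and
$\alpha=n-\theta$. If $m=0$, the theorem is Proposition \ref{base} with
$\zeta=\gamma$.

There remains the case $1\le m\le d-2$. Given $\delta<\delta_*(\alpha)$, choose
$0<\tau<\beta<1-\theta/2$ with $\delta\le2\tau/(m+2)$. By compactness it is
enough to estimate the integral over some neighborhood $J$ of each
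$t_0\in[0,1]$. A linear change of variables makes $\gamma^{(j)}(t_0)=e_j$, and
it changes the energy and the radius of the support of $\mu$ by bounded factors.
Take $J$ from Lemma \ref{aux} and let $|A|\le c$. We apply \eqref{square},
Proposition \ref{kernel} and (i). Then we apply \eqref{energy}, in dimension
one, to the image of $\mu$ under $x\mapsto x\cdot\eta_A(t)$. This gives
\begin{equation}\label{chain}
\begin{aligned}
\int_J|\widehat\mu(\lambda\gamma(t))|^2dt
&\lesssim\lambda^{-\delta}\int_J\iint|(x-y)\cdot\eta_A(t)|^{-\tau}
d\mu(x)d\mu(y)\,dt\\
&=c_{\tau,1}\lambda^{-\delta}\int_\R
\Big(\int_J|\widehat\mu(r\eta_A(t))|^2dt\Big)|r|^{\tau-1}dr .
\end{aligned}
\end{equation}

Let $\omega_{A,r}$ be the image of the measure $e^{-irx_m}d\mu(x)$ under $P_A$.
By (ii),
\[
\widehat\mu(r\eta_A(t))=\widehat{\omega_{A,r}}(r\zeta_A(t)),
\]
and $|\omega_{A,r}|$ is dominated by the image of $\mu$ under $P_A$. Hence (iii)
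and Proposition \ref{base} yield
\[
\int_J|\widehat\mu(r\eta_A(t))|^2dt
\lesssim(1+|r|)^{-\beta}\iint|P_A(x-y)|^{-\alpha}d\mu(x)d\mu(y).
\]
Since $0<\tau<\beta$, the integral in $r$ in \eqref{chain} converges, and we get
\[
\int_J|\widehat\mu(\lambda\gamma(t))|^2dt
\lesssim\lambda^{-\delta}\iint|P_A(x-y)|^{-\alpha}d\mu(x)d\mu(y).
\]
The left side does not depend on $A$. Averaging over $|A|\le c$ and using
\eqref{proj}, we obtain \eqref{decay}.
\end{proof}

\section{Upper bound for $\delta$}\label{sec:upper}

The next statement is \cite[Proposition 4.1]{CHL}. It plays no role in the
proof of Theorem \ref{main}, but we recall the examples to confirm that the
exponents match.

\begin{proposition}\label{upper}
If \eqref{decay} holds for all positive measures supported in $B(0,1)$, then
$\delta\le\delta_*(\alpha)$.
\end{proposition}

\begin{proof}
A complex measure $\omega$ is a combination, with coefficients $\pm1,\pm i$, of
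four positive measures dominated by $|\omega|$. So \eqref{decay} extends to
complex measures, with $I_\alpha(|\omega|)$ on the right. By modulation and a
linear change of variables we may thus assume $\gamma(0)=0$ and
$\gamma^{(j)}(0)=e_j$, so that $|\gamma_j(t)|\lesssim t^j$. Below, $c>0$ is a
small constant and $\lambda$ is large.

For the uniform probability measure on $B(0,c/\lambda)$, the left side of
\eqref{decay} is $\gtrsim1$ and the energy is $\lesssim\lambda^\alpha$. Hence
$\delta\le\alpha$.

Next let $1\le k\le d$ and $h=\lambda^{-1/k}$, and let $\mu$ be the uniform
probability measure on the box
\[
\{x:|x_j|\le c\min(1,h^{k-j}),\ 1\le j\le d\}.
\]
Then $|\widehat\mu(\lambda\gamma(t))|\ge1/2$ for $0\le t\le h$, so the left side
of \eqref{decay} is $\gtrsim h$. The density of $\mu$ is $O(\lambda^d)$.
Therefore, by summing over dyadic scales, a bound
$\mu(B(x,r))\lesssim Dr^\alpha$ for $r\le1$, with $D\ge1$, implies
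$I_\alpha(\mu)\lesssim D\log\lambda$.

If $k=m+1$, then $\mu(B(x,r))\lesssim r^{d-m}\le r^\alpha$, which gives
$\delta\le1/(m+1)$. If $k=m+2\le d$, then
\[
\mu(B(x,r))\lesssim r^{d-m-1}\min(1,r/h)\le h^{\theta-1}r^\alpha,
\]
which gives $\delta\le(2-\theta)/(m+2)$. When $m=d-1$ this last bound follows
from the other two, by Remark \ref{small}.
\end{proof}

\section{Proof of Proposition \ref{kernel}}\label{sec:kernel}

As $\sigma\le\tau$, homogeneity reduces matters to $|z|=1$. Put
\[
\phi=z\cdot\gamma,\qquad N(t)=\max_{1\le j\le m}|\phi^{(j)}(t)|,\qquad
W=\int_JN(t)^{-\tau}dt .
\]
Since $W\gtrsim1$, we may assume $\lambda\ge1$. It suffices to show that
$|\int_Qe^{i\lambda\phi}|\lesssim\lambda^{-\sigma}W$ for each interval $Q$ in
\eqref{type}. If $k(z,Q)\le m+1$, this follows from \eqref{piece}. So let
$k(z,Q)\ge m+2$. By Rolle's theorem, each of $\phi',\dots,\phi^{(m+1)}$ then
takes any given value at most $d$ times on $Q$.

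Set
\[
H(t)=\max\big(N(t)^{1/2},|\phi^{(m+1)}(t)|\big),\qquad
\rho_0=\lambda^{-\frac1{m+2}},\qquad \rho=\max\big(\rho_0,\min_QH\big),
\]
so that $\rho_0\le\rho\lesssim1$. Let $Z=\{t\in Q:H(t)<\rho\}$. We cut $Q$ at
the points where $\phi''=0$, or $|\phi^{(m+1)}|=\rho$, or $|\phi^{(j)}|=\rho^2$
for some $1\le j\le m$. This produces $O(1)$ open intervals, and $\phi'$ is
monotone on each of them. On any such interval which is not contained in $Z$,
either $|\phi^{(m+1)}|\ge\rho$ throughout, or $|\phi^{(j)}|\ge\rho^2$
throughout for some $1\le j\le m$. Because $\rho\ge\rho_0$,
\[
(\lambda\rho^2)^{-\frac1j}\le(\lambda\rho^2)^{-\frac1m}
\le(\lambda\rho)^{-\frac1{m+1}},\qquad 1\le j\le m.
\]
Thus \eqref{vdc} gives
\begin{equation}\label{split}
\Big|\int_Qe^{i\lambda\phi(t)}dt\Big|\lesssim|Z|+(\lambda\rho)^{-\frac1{m+1}} .
\end{equation}

The set $Z$ is empty unless $\rho=\rho_0$, and in that case $N<\rho_0^2$ on $Z$.
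Hence $|Z|\le\rho_0^{2\tau}W\le\lambda^{-\sigma}W$.

For the other term, pick $t_1\in Q$ with $H(t_1)\le\rho$. For $1\le j\le m$ we
have $|\phi^{(j)}(t_1)|\le\rho^2$, $|\phi^{(j+1)}(t_1)|\lesssim\rho$, and
$\|\phi^{(j+2)}\|_\infty\lesssim1$. By Taylor's formula, $N\lesssim\rho^2$ on
the set $\{t\in Q:|t-t_1|\le\rho\}$, whose length is $\gtrsim\rho$. So
$W\gtrsim\rho^{1-2\tau}$, and
\[
(\lambda\rho)^{-\frac1{m+1}}
\lesssim\lambda^{-\frac1{m+1}}\rho^{2\tau-1-\frac1{m+1}}\,W
\lesssim\big(\lambda^{-\frac1{m+1}}+\lambda^{-\frac{2\tau}{m+2}}\big)W .
\]
In the last step we bounded the power of $\rho$ by its values at the two ends of
the range $\rho_0\le\rho\lesssim1$. With \eqref{split}, this proves the
proposition. \qed

\section{Proof of Proposition \ref{base}}\label{sec:base}

Here all constants depend only on $n,\theta,\beta,M$. We may assume
$0<I_\alpha(|\omega|)<\infty$. Since
$|\widehat\omega|^2\lesssim I_\alpha(|\omega|)$, and since $\zeta$ may be
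replaced by $-\zeta$, we need only consider $r=\lambda\ge16$.

\subsection{\it Normalization of the curve and the measure}
Divide $J$ into $O(1)$ short intervals, and consider one of them, with left
endpoint $t_0$. Modulating $\omega$, we arrange that $\zeta(t_0)=0$. A linear
map with bounded norm and bounded inverse makes $\zeta'(t_0)=e_1$ and
$\zeta''(t_0)=e_2$. If the interval is short enough, we can use the first
coordinate as parameter and obtain
\[
\zeta(t)=(t,\varphi(t)),\qquad \varphi'(0)=0,\qquad
|\varphi''|\le2,\qquad \varphi_1''\ge1/2,
\]
where $\varphi_1$ is the first component of $\varphi$. Extend $\varphi$ to $\R$
by keeping $\varphi''$ constant beyond each endpoint. It is then enough to treat
the interval $[0,1]$.

In place of Wolff's decomposition \cite[Lemma 1.5]{Wo} we use a device from
potential theory, and divide the measure by its potential. Let
\[
U(x)=\int|x-y|^{-\alpha}d|\omega|(y),\qquad d\nu=U^{-1}d|\omega| .
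\]
Note that $0<U<\infty$ almost everywhere with respect to $|\omega|$. On a ball
$B$ of radius $s$ we have $U\ge(2s)^{-\alpha}|\omega|(B)$, and therefore
\begin{equation}\label{frostman}
\nu(B)\le(2s)^\alpha .
\end{equation}
As a consequence, if $G\in L^2(\R^n)$ has Fourier support in a ball of radius
$R$, then
\begin{equation}\label{bernstein}
\int|G|^2d\nu\lesssim R^\theta\|G\|_2^2 .
\end{equation}
Indeed, after a modulation $G=G*\Phi_R$, where $\Phi_R=R^n\Phi(R\,\cdot)$ for a
fixed Schwartz function $\Phi$. So $|G|^2\lesssim|G|^2*|\Phi_R|$, while
$\int|\Phi_R(x-y)|d\nu(x)\lesssim R^{n-\alpha}$ by \eqref{frostman}.

Write $x=(x_1,\tilde x)$. Fix a Schwartz function $\psi$ on $\R^{n-1}$ with
Fourier support in $B(0,1)$ such that $|\psi(\tilde x)|\ge1$ on the support of
$\omega$. For $f\in L^2([0,1])$ and an interval $\cI\subset[0,1]$ let
\[
F_\cI(x)=\psi(\tilde x)\int_\cI e^{i\lambda x\cdot\zeta(t)}f(t)\,dt,
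\qquad F=F_{[0,1]} .
\]
Plancherel's theorem in $x_1$ gives
$\|F_\cI\|_2^2=C\lambda^{-1}\|f\|_{L^2(\cI)}^2$. The Fourier support of $F_\cI$
lies in $\Omega(\cI,1)$, where
\[
\Omega(\cI,L)=\{\xi:\xi_1\in\lambda\cI,\
|\tilde\xi-\lambda\varphi(\xi_1/\lambda)|\le L\}.
\]
By the Cauchy--Schwarz inequality,
\[
\Big|\int_0^1\widehat\omega(\lambda\zeta(t))\overline{f(t)}\,dt\Big|^2
\le\Big(\int|F|\,d|\omega|\Big)^2\le I_\alpha(|\omega|)\int|F|^2d\nu .
\]
Thus, by duality, the proposition follows from
\begin{equation}\label{goal}
\int|F|^2d\nu\lesssim\lambda^{-1+\theta/2}(\log\lambda)\,\|f\|_2^2 .
\end{equation}

\subsection{\it Whitney decomposition}
Let $h_0$ be the least dyadic number with $h_0\ge\lambda^{-1/2}$. For closed
dyadic intervals of equal length in $[0,1]$, write $\cI\sim\cJ$ if they are
disjoint but their parents meet. Each $\cI$ has at most three such partners.
Decomposing $[0,1]^2$ according to the distance from the diagonal, we get
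\begin{equation}\label{whitney}
|F|^2\le3\sum_{|\cI|=h_0}|F_\cI|^2
+\sum_{h_0\le h\le1/4}\ \sum_{\substack{\cI\sim\cJ\\|\cI|=h}}|F_\cI F_\cJ|,
\end{equation}
where $h$ is dyadic. If $|\cI|=h_0$, then $\Omega(\cI,1)$ lies in a ball of
radius $O(\lambda^{1/2})$, so
$\int|F_\cI|^2d\nu\lesssim\lambda^{\theta/2}\|F_\cI\|_2^2$ by
\eqref{bernstein}. We claim that the pairs in \eqref{whitney} obey the same
bound:
\begin{equation}\label{bilinear}
\int|F_\cI F_\cJ|\,d\nu\lesssim\lambda^{\theta/2}\|F_\cI\|_2\|F_\cJ\|_2 .
\end{equation}
Given this, each of the $O(\log\lambda)$ scales contributes
$O(\lambda^{-1+\theta/2}\|f\|_2^2)$, and \eqref{goal} follows.

\subsection{\it The bilinear terms}
Let $\cI\sim\cJ$ have length $h\ge\lambda^{-1/2}$. Fix $t_1\in\cI$, put
$v=(1,\varphi'(t_1))$, and cut $\R^n$ into the slabs
\[
S_k=\{x:k\le x\cdot v/h<k+1\},\qquad k\in\mathbb Z .
\]
The part of $S_k$ in the support of $\nu$ is covered by $O(h^{1-n})$ balls of
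radius $h$. So \eqref{frostman} gives
\begin{equation}\label{slab}
\nu(S_k)\lesssim h^{1-\theta}.
\end{equation}
Take a Schwartz function $\chi$ on $\R$ with $|\chi|\ge1$ on $[0,1]$ and with
Fourier support in $[-\frac14,\frac14]$. Set $\chi_k(x)=\chi(x\cdot v/h-k)$.
Then $|\chi_k|\ge1$ on $S_k$, and $\sum_k|\chi_k|^2\lesssim1$.

Multiplication by $\chi_k$ displaces a Fourier support by vectors $uv$ with
$|u|\le1/(4h)\le\lambda h/4$. For such $u$ and for $t\in\cI\cup\cJ$,
\[
|\lambda\varphi(t+u/\lambda)-\lambda\varphi(t)-u\varphi'(t_1)|
\lesssim|u|h\lesssim1 .
\]
Hence $\chi_kF_\cI$ and $\chi_kF_\cJ$ have Fourier supports in
$\Omega_1=\Omega(\cI^*,C)$ and $\Omega_2=\Omega(\cJ^*,C)$ respectively. Here
$\cI^*$ and $\cJ^*$ are the $h/4$-neighborhoods of $\cI$ and $\cJ$, which are
still at least $h/2$ apart.

These sets satisfy
\begin{equation}\label{overlap}
|\Omega_1\cap(y-\Omega_2)|\lesssim h^{-1},\qquad y\in\R^n .
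\end{equation}
To check this, let $\xi$ belong to the intersection, and put $t=\xi_1/\lambda$
and $t'=y_1/\lambda-t$. Then $t\in\cI^*$, $t'\in\cJ^*$, and
$\varphi_1(t)+\varphi_1(t')=y_2/\lambda+O(\lambda^{-1})$. On the interval of $t$
defined by the first two conditions, the derivative of
$\varphi_1(t)+\varphi_1(t')$ has modulus
$|\varphi_1'(t)-\varphi_1'(t')|\ge h/4$. So $\xi_1$ is confined to an interval
of length $O(h^{-1})$. For each $\xi_1$, the variable $\tilde\xi$ is confined to
a ball of radius $C$. This proves \eqref{overlap}.

Let $G_k=(\chi_kF_\cI)(\chi_kF_\cJ)$. We apply the Cauchy--Schwarz inequality to
the convolution $\widehat{\chi_kF_\cI}*\widehat{\chi_kF_\cJ}$ and use
\eqref{overlap} and Plancherel's theorem. This gives
\[
\|G_k\|_2\lesssim h^{-1/2}\|\chi_kF_\cI\|_2\|\chi_kF_\cJ\|_2 .
\]
Moreover, the Fourier support of $G_k$ lies in a ball of radius $O(\lambda h)$.
By \eqref{slab} and \eqref{bernstein}, therefore,
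\begin{align*}
\int|F_\cI F_\cJ|\,d\nu
&\le\sum_k\nu(S_k)^{1/2}\|G_k\|_{L^2(d\nu)}\\
&\lesssim h^{\frac{1-\theta}2}(\lambda h)^{\frac\theta2}h^{-\frac12}
\sum_k\|\chi_kF_\cI\|_2\|\chi_kF_\cJ\|_2
\lesssim\lambda^{\theta/2}\|F_\cI\|_2\|F_\cJ\|_2 .
\end{align*}
This is \eqref{bilinear}, and the proposition is proved. \qed

\begin{thebibliography}{99}

\bibitem{ACK} G. I. Arkhipov, V. N. Chubarikov and A. A. Karatsuba,
\emph{Trigonometric sums in number theory and analysis}, de Gruyter Expositions
in Mathematics 39, de Gruyter, Berlin, 2004.

\bibitem{BoGu} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral
operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21}
(2011), 1239--1295.

\bibitem{CHL} Y. Choi, S. Ham and S. Lee, \emph{Averaged decay estimates for
Fourier transforms of measures over curves with nonvanishing torsion},
arXiv:1509.00957.

\bibitem{Er} M. B. Erdo\u{g}an, \emph{A note on the Fourier transform of fractal
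measures}, Math. Res. Lett. \textbf{11} (2004), 299--313.

\bibitem{ErOb} M. B. Erdo\u{g}an and D. M. Oberlin, \emph{Restricting Fourier
transforms of measures to curves in $\R^2$}, Canad. Math. Bull. \textbf{56}
(2013), 326--336.

\bibitem{HaLe} S. Ham and S. Lee, \emph{Restriction estimates for space curves
with respect to general measures}, Adv. Math. \textbf{254} (2014), 251--279.

\bibitem{Har} T. L. J. Harris, \emph{Maximal inequalities and the decay of
Fourier transforms of measures}, arXiv:2603.21474.

\bibitem{Ka} R. Kaufman, \emph{On Hausdorff dimension of projections},
Mathematika \textbf{15} (1968), 153--155.

\bibitem{Ma} P. Mattila, \emph{Spherical averages of Fourier transforms of
measures with finite energy; dimension of intersections and distance sets},
Mathematika \textbf{34} (1987), 207--228.

\bibitem{Mab} P. Mattila, \emph{Geometry of sets and measures in Euclidean
spaces}, Cambridge University Press, Cambridge, 1995.

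\bibitem{ObOb} D. Oberlin and R. Oberlin, \emph{Application of a Fourier
restriction theorem to certain families of projections in $\R^3$},
arXiv:1307.5039.

\bibitem{Sj} P. Sj\"olin, \emph{Estimates of spherical averages of Fourier
transforms and dimensions of sets}, Mathematika \textbf{40} (1993), 322--330.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods,
orthogonality, and oscillatory integrals}, Princeton University Press,
Princeton, 1993.

\bibitem{Wo} T. Wolff, \emph{Decay of circular means of Fourier transforms of
measures}, Internat. Math. Res. Notices (1999), no. 10, 547--567.

\end{thebibliography}

\end{document}
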